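\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\cO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
\def\cI{\mathcal{I}}
\def\PE{{\widehat E}}
\def\mumin{\mu_{\min}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{cor}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{setup}[lemm]{}
\newtheorem{qu}[lemm]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Birationality of irregular threefolds]{On quadri-canonical and
tri-canonical birationality of irregular threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an irregular complex threefold of general type with Albanese
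fiber $F$. Unless $q(X)=P_2(X)=1$, which forces $\chi(\omega_X)=0$ and
$\vol(X)\le 3/2$, we show that the $4$-canonical map of $X$ is birational
if and only if $F$ is not a $(1,2)$-surface. When $\chi(\omega_X)>0$, the
$3$-canonical map is birational if and only if $F$ is neither a
$(1,2)$-surface nor a $(2,3)$-surface. The latter statement fails for
$\chi(\omega_X)=0$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\varphi_m=\varphi_{m,X}$ denote the $m$-canonical map of a smooth
complex projective variety $X$ of general type. For surfaces, $\varphi_m$
is birational when $m\ge5$, and the exceptions in degrees $4$ and $3$ are
known. An \emph{$(a,b)$-surface} is one whose minimal model has $K^2=a$ and
$p_g=b$. Then $\varphi_4$ fails to be birational exactly for
$(1,2)$-surfaces, and $\varphi_3$ exactly for $(1,2)$-surfaces and
$(2,3)$-surfaces.

For irregular threefolds, birationality of $\varphi_m$ was proved for
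$m\ge7$ by Chen and Hacon \cite{CH}, for $m=6$ in \cite{CCJ}, and for $m=5$
by J.-J.~Chen, J.~A.~Chen, M.~Chen and Z.~Jiang \cite{CCCJ}. Let $F$ be a
connected component of a general fiber of the Albanese map. If
$\varphi_{m,X}$ is birational, so is $\varphi_{m,F}$. Hence there are
exceptions below $5$, and one would like to know all of them.

\begin{qu}\label{Q}
Let $X$ be an irregular threefold of general type and let $m=3$ or $4$. Is
$\varphi_{m,X}$ birational whenever $\varphi_{m,F}$ is?
\end{qu}

Every such $X$ has $q(X)\ge1$ and $P_2(X)\ge1$. We answer the question for
$m=4$ unless both invariants take their least value.

\begin{theo}\label{4K}
Let $X$ be a smooth irregular threefold of general type with $q(X)\ge2$ or
$P_2(X)\ge2$. Then $\varphi_{4,X}$ is birational if and only if $F$ is not
a $(1,2)$-surface. The hypothesis holds whenever $\chi(\omega_X)\ne0$ or
$\vol(X)>3/2$.
\end{theo}

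\begin{theo}\label{3K}
Let $X$ be a smooth irregular threefold of general type. Assume that
$\chi(\omega_X)>0$, or that $|K_X+P|\neq\emptyset$ for all
$P\in\Pic^0(X)$. Then $\varphi_{3,X}$ is birational if and only if $F$ is
neither a $(1,2)$-surface nor a $(2,3)$-surface.
\end{theo}

A Gorenstein minimal threefold of general type has $\chi(\omega)>0$ by
\cite{M}. Together with \cite{CCCJ}, the two theorems give the following.

\begin{cor}
Let $X$ be an irregular threefold of general type with $\chi(\omega_X)>0$,
for example one with a Gorenstein minimal model. For every $m\ge3$,
$\varphi_{m,X}$ is birational if and only if $\varphi_{m,F}$ is.
\end{cor}

\begin{rema}
For $m=3$, the answer to Question \ref{Q} is negative in general. Section
\ref{example} gives a threefold with $\chi(\omega_X)=0$ and $P_3(X)=3$ for
which $\varphi_{3,F}$ is birational. For $m=4$, the case $q(X)=P_2(X)=1$ is
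not settled here. The same example shows that this case occurs.
\end{rema}

The closest earlier results in degrees $3$ and $4$ are these:
\begin{itemize}
\item[1)] $\varphi_m$ is birational for $m\ge3$ if $\dim F=0$
(\cite{T,JLT}), and $\varphi_4$ is birational if $\dim F=1$ (\cite{JS}).
\item[2)] If $|K_F|$ is birational and $V^0(\omega_X)$ generates
$\Pic^0(X)$, then $|4K_X|$ is birational, and so is $|3K_X+P|$ for general
$P$ (\cite[Theorem 3.1]{J}).
\item[3)] For arbitrary threefolds of general type, birationality of
$\varphi_4$ has been characterized when $p_g\ge5$ (\cite{CZ}) and when the
volume is very large (\cite{DB}).
\end{itemize}
Under the hypothesis $\chi(\omega_X)>0$, the range obtained in \cite{CH} is
$m\ge5$.

Suppose that the Albanese image is a curve $B$ of genus at least $2$. The
direct image of $\omega_{X/B}^m$ is nef, so for $m\ge3$ the $m$-canonical
forms on two general fibers extend to $X$, and both theorems follow. Thus
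the main case is:
\begin{quote}
$(\dag)$ \emph{$q(X)=1$, so that the Albanese map is a fibration onto an
elliptic curve $E$.}
\end{quote}

The proofs have two stages. We first show that the relative bicanonical map
factors through $\varphi_m$. For $m=4$ we use the fixed divisors of twisted
systems and a Reider type criterion, as in \cite{CCCJ}. The additional
point is that a single family of fixed divisors must persist in several
larger systems, which gives strong numerical constraints. We then show that
$\varphi_m$ has degree $1$. Here we compare the slopes of direct images on
$E$ with the number of sections that can descend to the image of
$\varphi_m$.

Section 2 collects preliminary facts and Section 3 contains the tools
common to both theorems. Sections 4 and 5 carry out the two stages for
$m=4$. Section 6 treats $m=3$, and Section 7 gives the example.

\subsection{Notations}
We write $a\colon X\to A$ for the Albanese map, $V_m=a_*\omega_X^m$, and
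$\beta\colon X\dashrightarrow\mathbb P(V_2)$ for the relative bicanonical
map. We blow up $X$ whenever convenient. In particular $X$ dominates a
minimal model, whose canonical divisor pulls back to a nef and big
$\mathbb Q$-divisor $N$, and $K_X-N$ is effective and exceptional with
simple normal crossing (snc) support. We write $B\succeq B'$ if $B-B'$ is
numerically equivalent to an effective $\mathbb Q$-divisor. Restriction
symbols are omitted when the ambient variety is clear.

Under $(\dag)$, $F_0$ is the minimal model of $F$, and $N|_F$ is the
pull-back of $K_{F_0}$. We put
$$k=K_{F_0}^2,\qquad p=P_2(F)=k+\chi(\cO_F),\qquad\text{so that}\quad
P_4(F)=p+5k.$$

\section{Preliminary results}

\subsection{Surfaces}

\begin{theo}\label{surf}
Let $F_0$ be a minimal surface of general type with $K^2=k$.
\begin{enumerate}
\item $|4K|$ is free, and $|2K|$ is free if $p_g>0$ or $k\ge5$
\cite[Chapter VII]{BHPV}.
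\item $\varphi_2$ is generically finite unless $F_0$ is a $(1,0)$-surface
\cite{X1}.
\item If $p_g=0$ and $F_0$ has a genus $2$ fibration, then $k\le2$
\cite[Th\'eor\`eme 2.2]{X2}.
\item Unless $F_0$ is a $(1,2)$-surface, $K\cdot C\ge2$ for every curve $C$
through a very general point \cite[Lemma 2.5]{CC}.
\item If $q>0$, then $k\ge2p_g\ge2q$ \cite{De}. If $F_0$ is fibered over an
irrational curve with fiber genus at least $3$, then $k\ge3$ \cite{X3}.
\end{enumerate}
\end{theo}

We also use the following fact. If $C$ is a smooth curve of positive genus
and $\deg\mathfrak n\ge2$, then $|K_C+\mathfrak n|$ is free and defines a
map of degree at most $2$.

\begin{lemm}\label{invol}
Suppose that $p_g(F_0)=0$ and that an involution $\tau\ne1$ of $F_0$ acts
on $H^0(2K)$ by a scalar. Then its trace on $H^0(4K)$ is $2k+1$. Moreover,
there is no linear pencil whose general member is a smooth curve
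$\Gamma\equiv K$ on which $\tau$ induces the hyperelliptic involution.
\end{lemm}
\begin{proof}
Let $R$ be the fixed curve. At each fixed point, $\tau$ acts trivially on
the fiber of $2K$. By the holomorphic Lefschetz formula, the Lefschetz
number of $2jK$ exceeds that of $\cO_{F_0}$ by $jK\cdot R$. So the trace on
$H^0(2jK)$ is $1+jK\cdot R$, and $j=1$ gives $K\cdot R=k$. A curve $\Gamma$
as in the statement would contain $2k+4$ fixed points. At most $k$ of them
lie on $R$. The others are isolated, hence are among the at most $k$ base
points of the pencil. This is a contradiction.
\end{proof}

The next lemma is a special case of Langer's form \cite{L} of Reider's
theorem. We include the standard argument for the exact version needed.

\begin{lemm}\label{reider}
Let $\Theta$ be a nef $\mathbb Q$-divisor on a smooth projective surface
$S$, with $\Theta^2>25/3$. Assume that its fractional part has snc support
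avoiding two given points $x\ne y$. Suppose that $\Theta\cdot C\ge2$ for
every irreducible curve through $x$ or $y$, and $\Theta\cdot C\ge10/3$ for
those through both. Then $|K_S+\lceil\Theta\rceil|$ separates $x$ and $y$.
\end{lemm}
\begin{proof}
Otherwise let $\zeta\subset\{x,y\}$ be a minimal subset not imposing
independent conditions, and let $l=\#\zeta$. There is a locally free
extension of $\cI_\zeta(\lceil\Theta\rceil)$ by $\cO_S$. Take a Galois
Kawamata cover $g\colon S'\to S$, \'etale over $\zeta$, with $g^*\Theta$
integral. Pulling back gives an equivariant locally free extension of
$\cI_{g^{-1}\zeta}(g^*\Theta)$ by $\cO_{S'}$, with
$c_1^2-4c_2=(\Theta^2-4l)\deg g>0$.

By Bogomolov's theorem, its maximal destabilizing subsheaf is
$\cO(g^*\Theta-C')$, where $C'$ is an invariant effective divisor
containing $g^{-1}\zeta$. Moreover $g^*\Theta-2C'$ lies in the positive
cone and has square at least $c_1^2-4c_2$. The effective
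$\mathbb Q$-divisor $C=g_*C'/\deg g$ contains $\zeta$ and is integral near
$\zeta$. The Hodge index theorem gives
$$\Theta\cdot C\le\tfrac12\Big(\Theta^2-\sqrt{\Theta^2(\Theta^2-4l)}\Big).$$
This is less than $2$ if $l=1$ and less than $10/3$ if $l=2$, contrary to
the hypotheses.
\end{proof}

\subsection{Direct images}

Recall that a sheaf $V$ on $A$ is IT$^0$ if $H^i(V\otimes P)=0$ for all
$i>0$ and $P\in\Pic^0(A)$. A non-zero IT$^0$ sheaf has sections after every
twist, and these twisted sections generate it \cite{PP}. For $m\ge2$,
$V_m=a_*\cO_X(K_X+\lceil(m-1)N\rceil)$ is IT$^0$ by Kawamata--Viehweg
vanishing.

A vector bundle on $E$ is a direct sum of semistable bundles. Its
\emph{ample part} is the sum of the summands of positive slope, and
$\mumin$ denotes the least slope. The bundle is IT$^0$ if and only if it is
ample. A bundle containing an ample subsheaf of the same rank is ample.

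\begin{lemm}\label{slope}
\begin{enumerate}
\item The global sections of an ample bundle $V$ on $E$ generate a subsheaf
of rank at least $\min\{1,\mumin(V)\}\rk V$.
\item Let $f\colon Y\to E$ be surjective, with $Y$ smooth and projective
and with fiber class $\Phi$. Let $\Theta$ be a $\mathbb Q$-divisor with snc
fractional part such that $\Theta-t\Phi$ is nef and $f$-big. Then all slopes
of $V=f_*\cO_Y(K_Y+\lceil\Theta\rceil)$ are at least $t$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) We may assume $V$ semistable. If its slope exceeds $1$, it is globally
generated. Otherwise the subsheaf generated by $H^0(V)$ has slopes in
$[0,1]$. A semistable bundle of slope in $(0,1]$ has $h^0\le\rk$, so it is
not globally generated. Hence this subsheaf is trivial, of rank
$h^0(V)=\deg V$.

(2) A stable bundle $G$ is of the form $\rho_*\cL$, for an isogeny $\rho$
and a line bundle $\cL$ \cite{O}. If $G$ has slope less than $t$,
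Kawamata--Viehweg vanishing on the base change of $Y$ by $\rho$ gives
$H^1(V\otimes G^\vee)=0$. So $\operatorname{Hom}(V,G)=0$.
\end{proof}

Under $(\dag)$, let $V\subset V_m$ be a non-zero subsheaf. After blowing
up, the image of $a^*V\to\omega_X^m$ is a line bundle $\cO_X(\Lambda_V)$.
As in \cite{X3},
\begin{equation}\label{xiao}
mN\succeq\Lambda_V,\qquad\text{and}\qquad
\Lambda_V-\mumin(V)F\ \text{ is nef}.
\end{equation}

\subsection{Plurigenera}

Put $\phi(t)=\{t\}(1-\{t\})$. For $m\ge2$, Reid's formula \cite{R} reads
$$P_m(X)=\frac{m(m-1)(2m-1)}{12}N^3+(2m-1)\chi(\omega_X)
+\sum_{(b,r)}\sum_{j=1}^{m-1}\frac r2\,\phi\Big(\frac{jb}r\Big),$$
where $(b,r)$ runs over the basket and $0<b\le r/2$. Since $\phi$ is even
and subadditive, $\phi(t)\le\phi(2t)+\phi(3t)$. Hence
\begin{equation}\label{RR}
P_4-2P_2\ge6N^3+\chi(\omega_X),\qquad
5P_2-P_3=10\chi(\omega_X)+\sum b .
\end{equation}
Under $(\dag)$, the sheaves $R^ia_*\omega_X$ are torsion free and
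$R^2a_*\omega_X=\cO_E$ \cite{Ko}, and $V_1$ is nef. Therefore
\begin{equation}\label{chi}
q(F)=0\quad\Longrightarrow\quad\chi(\omega_X)=\deg V_1\ge0 .
\end{equation}

The last sentence of Theorem \ref{4K} follows from the next statement.

\begin{prop}\label{P2=1}
If $q(X)=P_2(X)=1$, then $\chi(\omega_X)=0$, $\vol(X)\le3/2$ and
$P_3(X)\le4$.
\end{prop}
\begin{proof}
The ample bundle $V_2$ has degree $1$, so it is stable of slope $1/p$.
Reid's formula gives $\chi(\omega_X)\le0$.

Suppose that $\chi(\omega_X)<0$. Then $q(F)>0$ by \eqref{chi}, and
$h^0(\Omega_X^2\otimes P)=h^1(K_X+P)>0$ for all $P\ne0$. The bundle
$a_*\Omega_X^2$ has rank at most $q(F)+p_g(F)\le k<p$. So it has a stable
subsheaf $\rho_*\cL$ of slope $\mu>1/p$. On the base change $X'$ of $X$ by
$\rho$, the pull-back of $\cL$ embeds in
$\Omega^2_{X'}=T_{X'}\otimes\omega_{X'}$. As $K_{X'}$ is pseudo-effective,
every torsion free quotient of $\Omega^1_{X'}$ has pseudo-effective
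determinant \cite{CP}. Thus $K_X-\mu F$ is pseudo-effective.

Fix a rational $t\in(1/p,\mu)$. Then $K_X-tF$ is big. After blowing up,
there is a $\mathbb Q$-divisor $\Theta\le K_X$ with snc fractional part such
that $\Theta-tF$ is nef and big. The direct image of
$\cO_F(K_F+\lceil\Theta\rceil)$ on $\operatorname{Alb}(F)$ is IT$^0$. It is
non-zero, since the general Albanese fibers of $F$ are finite or are curves
of genus at least $2$. So $a_*\cO_X(K_X+\lceil\Theta\rceil)$ is a non-zero
subsheaf of $V_2$, with slopes at least $t$ by Lemma \ref{slope}. This
contradicts stability.

Hence $\chi(\omega_X)=0$, and the basket is non-empty by \cite{M}. Each of
its points contributes at least $1/4$ to $P_2$, so $N^3\le3/2$. Finally
$P_3\le4$ by \eqref{RR}.
\end{proof}

\section{Twisted systems and conjugate points}

Suppose that $\varphi_m$ is not birational. The closure of
$\{\varphi_m(x)=\varphi_m(y)\}\subset X\times X$ has components which differ
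from the diagonal and dominate both factors. A very general point $(x,y)$
of such a component is called a \emph{conjugate pair}. Each of $x,y$ is
then very general in $X$. A rational map which identifies the two points of
every conjugate pair factors through $\varphi_m$.

Following \cite{CH}, a divisor $M$ is \emph{full} if $|M+P|\ne\emptyset$
for all $P\in\Pic^0(X)$. Let $\cP$ be the Poincar\'e bundle. The next two
lemmas are versions of arguments in \cite{CH}, \cite{T} and
\cite[Section 3]{CCCJ}.

\begin{lemm}\label{full}
\begin{enumerate}
\item If $M_1,M_2$ are full, a general $x\in X$ is not a base point of any
$|M_1+M_2+P|$.
\item Let $mK_X-M$ be full and let $V\subset a_*\cO_X(M)$ be IT$^0$. Assume
that a general $x\in X$ is not a base point of any $H^0(V\otimes P)$. Then,
for every conjugate pair, $a(x)=a(y)$ and the local sections of $V$ do not
separate $x$ and $y$.
\end{enumerate}
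\end{lemm}
\begin{proof}
(1) For $P$ in a dense open set $U_i$, the point $x$ is not a base point of
$|M_i+P|$. Now use $U_1+U_2=\Pic^0(X)$.

(2) The spaces $H^0(V\otimes P)$ form a vector bundle $\cW$ on $\Pic^0(X)$.
Evaluation gives surjections $\cW\to\cP_{a(x)}$ and $\cW\to\cP_{a(y)}$. For
general $P$, some section of $mK_X-M-P$ vanishes at neither point.
Multiplying by it shows that the two surjections have the same kernel at
$P$, and hence everywhere. So $\cP_{a(x)}\simeq\cP_{a(y)}$, that is
$a(x)=a(y)$, and the surjections differ by a constant. The twisted sections
generate $V$, and the claim follows.
\end{proof}

\begin{lemm}\label{two}
Let $m\ge2$. If $a$ factors through $\varphi_m$ and $\varphi_{m,F}$ is
birational, then $\varphi_m$ does not have degree $2$.
\end{lemm}
\begin{proof}
Otherwise the covering involution commutes with $a$ and splits $V_m$ into
two eigensheaves. Both are non-zero, because
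$X\dashrightarrow\mathbb P(V_m)$ is birational onto its image. Both are
IT$^0$, so both have sections. Then $\varphi_m$ is not invariant, a
contradiction.
\end{proof}

\begin{setup}\label{setting}{\bf Setting.}
Assume $(\dag)$ and that $\beta$ factors through $\varphi_m$. Let
$V_m'\subset V_m$ consist of the local sections whose ratio to a non-zero
global section is a rational function on $\varphi_m(X)$. This saturated
subsheaf contains all global sections of $V_m$.

If $F$ is not a $(1,0)$-surface, then $\varphi_m$ and $\varphi_m|_F$ are
generically finite of the same degree $d$. Let $\Sigma$ be the
normalization of the bicanonical image of $F$ in the function field of
$\varphi_m(F)$. Let $\pi\colon F\to\Sigma$ be the induced morphism of degree
$d$, and let $H$ be the pull-back to $\Sigma$ of a hyperplane. Then
$\Lambda=\pi^*H$ is the moving part of $|2K_F|$ and $h^0(H)=p$. The number
$n=H^2$ is a multiple of the degree $n_0$ of the bicanonical image, and
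\begin{equation}\label{degree}
p-2\le n_0\le n\le4k/d .
\end{equation}
If $|2K_{F_0}|$ is free, then $n=4k/d$ and the canonical model $\bar F$ is
finite over $\Sigma$. In that case the trace map shows that $\Sigma$ has
rational singularities, and that the cohomology of a line bundle on
$\Sigma$ injects into that of its pull-back. In particular
\begin{equation}\label{RRS}
p=\chi(\cO_\Sigma)+\tfrac12(n-K_\Sigma\cdot H),\qquad
h^0(2H)=2p+n-\chi(\cO_\Sigma).
\end{equation}
\end{setup}

\begin{lemm}\label{gain}
In Setting \ref{setting}, let $V\subset V_m$ be ample and put
$V'=V\cap V_m'$. Let $V''\subset V'$ be saturated in $V$, and either ample
or zero. Then
$$\rk V'-\rk V''\ge\min\{1,\mumin(V)\}\,(\rk V-\rk V'').$$
In particular, $V\subset V_m'$ if $\mumin(V)\ge1$ or if $V'$ is ample.
\end{lemm}
\begin{proof}
As $H^1(V'')=0$, the sections of $V/V''$ lift to $V$, so they lie in
$V'/V''$. Apply Lemma \ref{slope}(1) to $V/V''$.
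\end{proof}

\section{Fixed divisors and the relative bicanonical map}

Assume $(\dag)$. Let $M$ be full and let $V$ be the ample part of
$a_*\cO_X(M)$, so that $H^0(V\otimes P)=H^0(M+P)$ for general $P$. With
$\cW$ as above, consider the evaluation map from $\cW$ to $M\otimes\cP$ on
$X\times\PE$. Let $\cD_M$ be the part of its divisor of zeros whose
components dominate $X$. These components also dominate $\PE$. We have
$\cD_M=0$ exactly when a general $x$ is not a base point of any
$H^0(V\otimes P)$.

Parts (1) and (2) of the next lemma are essentially
\cite[Lemmas 4.3 and 4.4]{CCCJ}. The idea goes back to \cite{BLNP}.

\begin{lemm}\label{structure}
Suppose that $\cD_M\ne0$. Let $D_P$ be its fiber over $P$ and put $D=D_0$.
After blowing up $X$, the following hold.
\begin{enumerate}
\item $D_P\sim D+P$. There are a stable bundle $\cE$ of degree $1$ and some
rank $r$, and a morphism $\psi\colon X\to\mathbb P(\cE)$ over $E$, with
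$\cO_X(D)=\psi^*\cO(1)$. In particular $D-\frac1rF$ is nef.
\item Multiplication $H^0(M-D)\otimes\cE\to V$ is an isomorphism.
\item If $|M'-M|\neq\emptyset$, then $\cD_{M'}$ is either $0$ or $\cD_M$.
\item $D\cdot C\ne1$ for every curve $C$ of geometric genus at least $2$.
\end{enumerate}
\end{lemm}
\begin{proof}
Write $D_P\sim D+\alpha(P)$, where $\alpha$ is an endomorphism of $\PE$.
For general $P$, the divisor $D_P$ is fixed in $|M+P|$, so $h^0(D_P)=1$. As
the $D_P$ cover $X$, we get $\alpha\ne0$, and $D$ is full. If $\alpha\ne1$,
then $M-D$ is full too, which contradicts Lemma \ref{full}(1). So
$\alpha=1$.

Sending $x$ to the fiber of $\cD_M$ over $x$ defines a map
$\psi\colon X\to\Sym^r\PE$, which we may assume to be a morphism. Since
$\alpha=1$, the seesaw principle identifies its composition with
$\Sym^r\PE\to\Pic^r(\PE)$ with $a$. By Atiyah's description,
$\Sym^r\PE=\mathbb P(\cE)$, and the divisors $P+\Sym^{r-1}\PE$ are those of
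the twists of $\cO(1)$. This proves (1).

The map in (2) is injective on sections after every twist, because
$H^0(\cE\otimes P)$ is spanned by the equation of $D_P$. It is bijective
for a general twist, hence for all twists, since both bundles are IT$^0$.
So its Fourier--Mukai transform is an isomorphism, and (2) follows.

In (3) we have $\cD_{M'}\le\cD_M$. If $\cD_{M'}\ne0$, then by (1) the
fibers of $\cD_M-\cD_{M'}$ over $\PE$ are linearly equivalent. The general
one is rigid, so the difference is zero.

Finally, if $D\cdot C=1$, the pull-back of $\cD_M$ to $C\times\PE$ has a
component which is birational to $\PE$ and dominates $C$. This proves (4).
\end{proof}

\begin{prop}\label{factor}
Assume $(\dag)$, that $P_2(X)\ge2$, and that $F$ is not a $(1,2)$-surface.
Then $\beta$ factors through $\varphi_4$.
\end{prop}

\begin{proof}
Suppose that a conjugate pair has $\beta(x)\ne\beta(y)$.

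\medskip\noindent{\bf Step 1.} \emph{A surface through $x$ and $y$.}

Put $M_0=K_X+\lceil N\rceil$, so that $a_*\cO_X(M_0)=V_2$. Lemma
\ref{full}(2) gives $\cD_{M_0}\ne0$. Let $D,\cE,r,\psi$ be as in Lemma
\ref{structure}. As $D$ is full, Lemmas \ref{full}(2) and
\ref{structure}(3) show that
\begin{equation}\label{persist}
\cD_M=\cD_{M_0}\quad\text{whenever $M-M_0$ and $4K_X-D-M$ are effective.}
\end{equation}
Put $L=M_0-D$. Then $V_2=H^0(L)\otimes\cE$, so $h^0(L)=P_2(X)\ge2$ and
$p=rP_2(X)$. The system $|L|$ does not separate $x$ and $y$, because
$4K_X-L$ is effective. Hence $\psi(x)\ne\psi(y)$.

We may assume that $\Lambda_{V_4}$ is defined, that the moving part of
$|L|$ is free, and that the moving part $G$ of $|4K_X-2D|$ is free. By
Lemma \ref{full}(1), $L$ is not full. So if $|L|$ is composed of a pencil,
that pencil is not $a$, and it is rational since $q(X)=1$. In this case let
$S$ be the member of the pencil through $x$. Otherwise let $S$ be a very
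general member through $x$ of the moving part of $|L|$.

In both cases $S$ is a smooth surface of general type. It moves in a free
linear system and dominates $E$, and each of $x,y$ is a very general point
of $S$. Let $\kappa$ be the pull-back to $S$ of the canonical divisor of
its minimal model. Since $S$ is irregular, $\kappa^2\ge2$. Put
$\Gamma=S\cap F$, with components $\Gamma_1,\dots,\Gamma_c$. These have
genus at least $2$, and $N\cdot\Gamma_i\ge2$.

There is an exact sequence of ample bundles
$$0\to V_2\to a_*\cO_X(M_0+S)\to a_*\cO_S(K_S+\lceil N\rceil)\to0 .$$
By \eqref{persist}, the middle term is $H^0(L+S)\otimes\cE$. Let $U$ be the
fiber of $\cE$, let $W=H^0(L+S)/H^0(L)$, and put $w=\dim W$. Then
multiplication gives
\begin{equation}\label{tensor}
W\otimes U\simeq H^0(\Gamma,K_\Gamma+N),\qquad
rw=\tfrac12\kappa\cdot\Gamma+N\cdot\Gamma .
\end{equation}

\medskip\noindent{\bf Step 2.} \emph{The divisor $\Theta=(N+D)|_S$ has
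$\Theta^2\le25/3$.}

By Kawamata's extension theorem \cite{K}, the restriction
$H^0(m(K_X+S))\to H^0(mK_S)$ is onto for $m\ge2$. The divisor $D$ is
semiample and $3K_X-(K_X+S)-D$ is effective. Comparing moving parts for
divisible $m$, as in \cite[Section 5]{CCCJ}, we get
\begin{equation}\label{restr}
3N|_S\succeq\kappa+D,\qquad\text{so}\qquad
\Theta\succeq\Theta_0:=\tfrac13(\kappa+4D).
\end{equation}
Let $C\subset S$ be an irreducible curve through $x$ or $y$. If
$D\cdot C>0$, then $D\cdot C\ge2$ by Lemma \ref{structure}(4). As
$\kappa\cdot C\ge2$, we get $\Theta\cdot C\ge10/3$. If $D\cdot C=0$, then
$\psi$ contracts $C$. So $C$ does not contain both points, it lies in a
very general fiber of $a$, and $\Theta\cdot C=N\cdot C\ge2$.

By vanishing, $H^0(M_0+D+S)$ maps onto $H^0(K_S+\lceil\Theta\rceil)$. Since
$4K_X-(M_0+D+S)$ is effective, these sections do not separate $x$ and $y$.
Lemma \ref{reider} now gives the claim.

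\medskip
We derive a contradiction in three cases. Let $L_F$ and $\Delta$ be the
restrictions to $F$ of the moving part of $|L|$ and of $D$. Both are free,
and $L_F+\Delta$ is the moving part of $|2K_F|$. Products involving $L_F$
or $\Delta$ are computed on $F$. All other products of two divisors are
computed on $S$.

\medskip\noindent{\bf Case 1.} $r\ge2$.

Here $p\ge4$, so $L_F+\Delta$ is big and $L_F\cdot\Delta>0$. We claim that
$\Delta\cdot\Gamma_i\ge3$. If not, $\Delta\cdot\Gamma_i=2$, since $\Delta$
is free and $\Gamma_i$ is irrational.

Suppose first that $|2K_{F_0}|$ is free, so that $L_F+\Delta=2N|_F$. If
$L_F^2=0$, then $\Delta\cdot\Gamma_i=2N\cdot\Gamma_i\ge4$. If $L_F^2>0$,
then $\Gamma\in|L_F|$ is irreducible, and \eqref{tensor} gives
$r\le h^0(\Gamma,\Delta)\le2$. Thus $\Delta^2=0$ and
$\Delta\cdot\Gamma=2N\cdot\Delta\ge4$. Both are impossible.

If $|2K_{F_0}|$ is not free, then $p=k+1\le5$. Hence $k=3$ and
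$r=P_2(X)=2$. By the Hodge index theorem and Theorem \ref{surf}(3), every
moving curve on $F_0$ has canonical degree at least $3$. As
$N\cdot(L_F+\Delta)\le6$, the curve $\Gamma\in|L_F|$ is irreducible with
$N\cdot\Gamma=3$. Its image $\Gamma_0\subset F_0$ has self-intersection $1$
or $3$. So no base point is a multiple point of $\Gamma_0$, and $\Gamma_0$
is smooth of genus $3$ or $4$. By \eqref{tensor}, $2w=g(\Gamma)+2$. Thus
the genus is $4$ and $\Gamma_0\equiv K_{F_0}$. The bicanonical map has
degree $L_F\cdot\Delta=2$ onto $\mathbb P^1\times\mathbb P^1$, and its
involution contradicts Lemma \ref{invol}. This proves the claim.

Put $b=D\cdot\Gamma\ge3c$. By \eqref{tensor}, Riemann--Roch and Clifford's
theorem, $r\le h^0(\Gamma,D)<b$. As $D-\frac1r\Gamma$ is nef,
$D^2\ge2b/r>2$. The Hodge index theorem then gives $\kappa\cdot D\ge3$. Now
$$75\ge9\Theta^2\ge9\Theta_0^2=\kappa^2+8\kappa\cdot D+16D^2$$
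forces $D^2=\kappa\cdot D=3$ and $\kappa^2\in\{2,3\}$. In particular
$\frac23b\le r<b$.

If $\kappa^2=3$, then $\Theta^2=\Theta_0^2$. The Hodge index theorem gives
$\kappa\equiv D$ and $\Theta\equiv\Theta_0$, so $N\equiv\frac23D$ on $S$.
By \eqref{tensor}, $w=7b/(6r)$, which lies strictly between $1$ and $2$.
This is absurd.

If $\kappa^2=2$, the $\Gamma_i$ have genus $2$ by Theorem \ref{surf}(5).
Adjunction on $F$ and $N\cdot\Gamma_i\ge2$ give $N|_\Gamma\sim K_\Gamma$.
So $rw=3c$ while $r\ge2c$, and $w=1$. By \eqref{tensor}, $\psi|_\Gamma$ is
given by $|2K_\Gamma|$. Hence $\psi|_S$ has degree $2$ and $D^2$ is even,
again a contradiction.

\medskip\noindent{\bf Case 2.} $r=1$ and $k\ge2$.

Now $D$ is a fiber of $a$, the curve $\Gamma\in|L_F|$ is irreducible, and
$L_F^2\ge2$. If $N\cdot\Gamma=2$, the Hodge index theorem gives $k=2$ and
$L_F\equiv N|_F$. Then $|2K_{F_0}|$ is not free, so $p_g(F)=0$, and the
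bicanonical map is a double plane. This contradicts Lemma \ref{invol}.
Hence $N\cdot\Gamma\ge3$.

By \eqref{tensor}, the restriction of $|4K_X-2D|$ to $\Gamma$ contains the
free system $|K_\Gamma+N|$, up to a fixed part. So
$G\cdot\Gamma\ge2N\cdot\Gamma+L_F^2\ge8$. Using $4N\succeq G+2F$ twice, we
obtain
$$\Theta^2=N^2+2N\cdot\Gamma\ge\tfrac52N\cdot\Gamma+\tfrac18G\cdot\Gamma
\ge\tfrac{17}2,$$
contrary to Step 2.

\medskip\noindent{\bf Case 3.} $r=k=1$.

Here $q(F)=0$, $P_2(X)=p$, and $\Gamma\in|L_F|$ is irreducible with
$N\cdot\Gamma=2$. Apply \eqref{persist} and Lemma \ref{structure}(2) to
$M=4K_X-D$. This gives
$$V_4=(H^0(G)\otimes\cE^{\otimes2})\oplus V^\flat,$$
where the slopes of $V^\flat$ lie in $(0,1]$. Write $h^0(G)=p+j$. Then
$\rk V^\flat=5-j$ and $j\ge w=g(\Gamma)+1\ge3$. Put $e=\deg V^\flat$ and
$\mu=\mumin(V_4)$.

The fixed part of $|2K_F|$ is contracted on the canonical model of $F$, so
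$h^0(4K_F-\Gamma)=p$. Hence $H^0(G)$ restricts to a space of dimension at
least $j$ on $\Gamma$, and $j+1\le G\cdot\Gamma\le8$.

By \eqref{RR} and \eqref{chi}, $6N^3\le2j+e$. From $2N\succeq S+F$ we get
$(N|_S)^2\le2N^3-1$. On the other hand, $B=\Lambda_{V_4}-\mu F$ is nef,
$B\cdot\Gamma=8$, and $B\succeq G+(2-\mu)F$. With \eqref{xiao} this yields
$$16\mu+(2-\mu)(8+G\cdot\Gamma)+G^2\le16(N|_S)^2\le\tfrac{16}3(2j+e)-16 .$$
There are four possibilities:
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
$(j,e,\mu)$&$(3,1,1/2)$&$(3,2,1)$&$(4,1,1)$&$(5,0,2)$\\ \hline
left side is at least&$26$&$28$&$29+G^2$&$32+G^2$\\
right side equals&$64/3$&$80/3$&$32$&$112/3$\\ \hline
\end{tabular}
\end{center}
So $j\ge4$ and $G^2<2(j-2)$.

The map $\varphi_G$ identifies $x$ and $y$, so it is not birational on $S$.
If $\varphi_G(S)$ were a surface, it would have degree at least $j-2$, and
$G^2\ge2(j-2)$. Hence it is a curve. Then $\varphi_G|_\Gamma$ is not
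birational, since otherwise $S$ would be birational to
$E\times\varphi_G(S)$.

If $j=5$, then $|G|$ restricts to the birational system $|4K_F|$, which is
impossible. So $j=4$ and $\varphi_G|_\Gamma$ has degree $2$. Also
$g(\Gamma)\le3$, so $|2K_{F_0}|$ is not free and $F$ is a $(1,0)$-surface.
Since $4K_X-2D-2L$ is effective, $\varphi_G$ distinguishes the members of
the bicanonical pencil of $F$. Thus $\varphi_G|_F$ has degree $2$. Its
involution acts by a scalar on $H^0(2K_F)$, and also on a hyperplane of the
$7$-dimensional space $H^0(4K_F)$. But its trace on $H^0(4K_F)$ is $3$ by
Lemma \ref{invol}. This contradiction completes the proof.
\end{proof}

\section{Irregular threefolds with $P_2(X)\ge2$}

\begin{proof}[Proof of Theorem \ref{4K}]
By the results recalled in the introduction and Proposition \ref{P2=1}, we
may assume the hypotheses of Proposition \ref{factor}. So we are in Setting
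\ref{setting} with $m=4$. By Lemma \ref{two}, it suffices to show that
$\varphi_4$ is generically finite of degree at most $2$. As $V_2$ is ample
of rank $p$ and degree at least $2$,
\begin{equation}\label{mu2}
\mumin(V_2)\ge\frac1{p-1}.
\end{equation}

\medskip\noindent{\bf Step 1.} \emph{The case of $(1,0)$-surfaces.}

Here $p=2$. By \eqref{xiao}, \eqref{mu2} and Lemma \ref{slope}, the
subsheaf $a_*\cO_X(K_X+\lceil N\rceil+\Lambda_{V_2})$ of $V_4$ has slopes
at least $1$. So it lies in $V_4'$. On a general member $C$ of the
bicanonical pencil of $F$, it cuts out the complete system $|K_C+N|$, by
vanishing. Since $N\cdot C=2$, the degree of $\varphi_4$ is at most $2$.

{}From now on $p\ge3$, and we suppose that $d\ge3$.

\medskip\noindent{\bf Step 2.} \emph{Two ample subsheaves of $V_4$.}

Write $2K_X=\Lambda_{V_2}+Z$, where $Z\ge0$ has snc support. Put
$$J=K_X+\lceil3K_X-\tfrac32Z\rceil=2\Lambda_{V_2}+\lceil\tfrac12Z\rceil,
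\qquad V=a_*\cO_X(J)\subset V_4 .$$
By Lemma \ref{slope}, $\mumin(V)\ge\mu:=\frac3{2(p-1)}$. Note that $\mu<1$.

Let $C\in|\Lambda|$ be general. On $F$, the divisor
$J-C=K_F+\lceil K_F-\frac12Z\rceil$ has $h^0=p$ and $h^1=0$. Also
$J|_C=K_C+\mathfrak n$, where
$$\nu:=\deg\mathfrak n\ge\tfrac12\Lambda^2\ge\tfrac32(p-2).$$
So $|J|_F|$ cuts out a complete free system on $C$, and therefore
$b:=J\cdot C\le4N\cdot C\le8k$. We get
$$\rk V=p+h,\qquad h:=h^0(C,J)=\tfrac12(b+\nu).$$
Let $V''$ be the saturation in $V$ of the image of $\Sym^2V_2$. It is ample
and lies in $V'=V\cap V_4'$. Castelnuovo's general position argument,
applied to a section of the bicanonical image by two hyperplanes, gives
$$\rk V''\ge2p-1+u,\qquad u:=\min\{n_0,2p-5\}\ge p-2 .$$

\medskip\noindent{\bf Step 3.} \emph{With $\alpha=\lfloor b/d\rfloor$, we
have $\rk V'\le2p-1+\alpha-n$.}

Suppose first that $q(F)=0$, and put $\bar C=\pi(C)$. Then
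$h^0(\bar C,H)\le h^0(C,\Lambda)=p-1$. Let $\mathfrak a\ge2H|_{\bar C}$ be
the largest divisor on $\bar C$ with $\pi^*\mathfrak a\le J|_C$. Its degree
is at most $\alpha$, so $h^0(\mathfrak a)\le p-1+\alpha-n$. Restriction to
$C$ maps the fiber of $V'$ to $H^0(\mathfrak a)$, with kernel of dimension
at most $p$. The claim follows.

Suppose now that $q(F)>0$. Then $|2K_{F_0}|$ is free, $\alpha=2n$, and
$\rk V'\le h^0(2H)$. By \eqref{RRS}, we need $\chi(\cO_\Sigma)\ge1$. If
this fails, \eqref{degree} and \eqref{RRS} give
$$-K_\Sigma\cdot H\ge2p-n>n/2 .$$
So a resolution of $\Sigma$ is ruled over a curve of genus $g\ge1$. Let $f$
be a general fiber and put $l=H\cdot f$. Contract to a
$\mathbb P^1$-bundle, and let $0\le l_i\le l$ be the multiplicities of $H$
at the successive centers. As in \cite{H}, one computes
$$(K_\Sigma+\tfrac1lH)\cdot H=2l(g-1)+\sum l_i(1-l_i/l)\ge0 .$$
Hence $l=1$ and $n\ge p>k$, so $d=3$. But
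$d=2K_{\bar F}\cdot\pi^*f$ is even, a contradiction.

\medskip\noindent{\bf Step 4.} \emph{Conclusion.}

Lemma \ref{gain} gives $\rk V'\ge\mu\rk V+(1-\mu)\rk V''$. By Steps 2 and 3,
\begin{equation}\label{final}
\alpha-n-u\ge\frac3{2(p-1)}\,(h-p+1-u).
\end{equation}
If $|2K_{F_0}|$ is free, then $\alpha=2n$ and $h=5k$. By \eqref{degree},
$h-p+1-u\ge5k-2n-1>0$, so $n>u$. Since $n_0$ divides $n$, this gives
$2p-4\le n\le4k/3$, whence $p=k+1$ and $k\le3$. If $|2K_{F_0}|$ is not
free, then $p=k+1$ and $k\le4$.

In all cases, therefore, $p=k+1$, $2\le k\le4$ and $n,u\ge k-1$. By
\eqref{final} and Step 2,
$$\frac12\Big(3\alpha+\Big\lceil\frac{3(k-1)}2\Big\rceil\Big)\le h\le
\frac{2k}3(\alpha-2k+2)+2k-1,\qquad0\le\alpha\le\frac{8k}3 .$$
For $k=2$ this reads $\frac32\alpha+1\le\frac43\alpha+\frac13$, which is
false. For $k=3$ it gives $9\le\alpha\le8$. For $k=4$ it gives $\alpha=10$
and $\frac{35}2\le h\le\frac{53}3$, which no integer $h$ satisfies. Hence
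$d\le2$.
\end{proof}

\section{Irregular threefolds with $\chi(\omega_X)>0$}

\begin{proof}[Proof of Theorem \ref{3K}]
Assume that $\varphi_{3,F}$ is birational. We may suppose that the Albanese
image is not a curve of genus at least $2$. Then $R^2a_*\omega_X$ is $0$ or
$\cO_E$. By generic vanishing, $\chi(\omega_X)\le h^0(K_X+P)$ for general
$P$. So $K_X$ is full under either hypothesis.

By Lemma \ref{full}, applied with $M_1=M_2=K_X$ and $M=2K_X$, the map
$\beta$ factors through $\varphi_3$. By Lemma \ref{two}, it suffices to
show that $\varphi_3$ has degree at most $2$. If $\dim F\le1$, this already
holds for $\beta$.

So we are in Setting \ref{setting} with $m=3$. Since $p_g(F)>0$, the system
$|2K_{F_0}|$ is free. We also write $\pi$ for the finite map
$\bar F\to\Sigma$. Suppose that $d\ge3$.

\medskip\noindent{\bf Case 1.} $q(F)=0$.

Take $0\ne s\in H^0(K_X)$. On $\bar F$, $s^2$ is the pull-back of a section
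of $H$. Write the divisor of that section as $2Z+B$ with $B$ reduced. Then
$\pi^*Z\le\operatorname{div}(s)$, and division by $s^3$ identifies the
fiber of $V_3'$ with $H^0(3Z+B)=H^0(H+Z)$. By \eqref{degree},
$k\le p-2\le n=4k/d$, so $d\le4$.

If $d=4$, then $p_g(F)=1$ and $\Sigma\subset\mathbb P^{p-1}$ is a surface
of minimal degree. Also $h^0(Z)=1$. The only rigid curve on such a surface
is the negative section of a smooth scroll, and it cannot occur twice in a
hyperplane section. So $Z=0$. Then $V_3'$ has the same rank $p$ as its
ample subsheaf $sV_2$, hence is ample. Lemma \ref{gain} gives $V_3'=V_3$,
which is absurd as $P_3(F)>p$.

If $d=3$, every curve on $\Sigma$ has a preimage of odd ramification index.
So $B=0$ and $K_{\bar F}=\pi^*Z$. Both $2Z=H$ and the norm $3Z$ of
$K_{\bar F}$ are Cartier, hence so is $Z$. We have
$1\le\chi(\cO_\Sigma)\le\chi(\cO_F)$, so \eqref{RRS} gives
$-K_\Sigma\cdot H\ge2k-n>0$. Thus $h^2(Z)=0$ and $\chi(Z)\le p_g(F)$. It
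follows that
$$\tfrac k3=Z^2=\chi(2Z)-2\chi(Z)+\chi(\cO_\Sigma)\ge k+2-p_g(F).$$
This contradicts Noether's inequality $k\ge2p_g(F)-4$.

\medskip
The remaining cases use the following observation.
\begin{quote}
$(*)$ Let $C\subset F$ be a reduced curve with no component contracted on
$\bar F$. Suppose that a section of $2K_F+C$ vanishes on no component of
$C$ and, as a rational section of $2K_F$, comes from a rational section of
$H$. Then the image of $C$ in $\bar F$ is $\pi^*\bar C$, where $\bar C$ is
the polar divisor on $\Sigma$. In particular, $C\to\bar C$ has degree $d$.
\end{quote}
Let $V_1^+\ne0$ be the ample part of $V_1$.

\medskip\noindent{\bf Case 2.} $q(F)>0$ and $\rk V_1^+=1$.

There is $s\in H^0(K_X)$ whose divisor contains a whole fiber $F'$ of $a$.
As $K_F$ is big, some component $C$ of $\operatorname{div}(s)|_F$ is not
contracted by the Albanese map of $F$. Then $g(C)\ge1$ and $N\cdot C>0$.
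Let $T$ be the component of $\operatorname{div}(s)$ containing $C$. We may
assume that $T$ is smooth and transversal to the fractional part of $N$.

Multiplication by $s$ embeds $V=a_*\cO_X(K_X+\lceil N\rceil+T+F')$ in
$V_3$. The restriction sequence for $T$, with Lemma \ref{slope}(2) on $X$
and on $T$, shows that $\mumin(V)\ge1$. So $V\subset V_3'$, and all sections
of $K_F+N+C$ come from rational sections of $H$. They restrict onto
$H^0(K_C+N)\ne0$, so $(*)$ applies. Then $2N\cdot C=dH\cdot\bar C\ge3$, and
$|K_C+N|$ has degree at most $2$. But this system factors through
$C\to\bar C$, a contradiction.

\medskip\noindent{\bf Case 3.} $q(F)>0$ and $\rk V_1^+\ge2$.

The twisted sections of $V_1^+$ form an irreducible family spanning its
fibers, so their divisors sweep out $F$. Hence there is
$s\in H^0(V_1^+\otimes P)$, for some $P$, whose divisor has a component $T$
that dominates $E$ and passes through a very general point of $X$. We may
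assume that $T$ is smooth and transversal as before. It is of general type,
so for general $F$ the components of $C=T\cap F$ have genus at least $2$.

Multiplication by $s$ embeds $H^0(K_X+\lceil N\rceil+T-P)$ in $H^0(3K_X)$.
So on $F$ these sections come from rational sections of $H$. By vanishing,
they restrict onto $H^0(K_T+\lceil N\rceil-P)$.

The image $I$ of $V_1^+$ in $a_*\cO_T(\lceil N\rceil)$ is non-zero and
ample. Thus for every $P'$ and every $0\ne\omega\in H^0(K_T+P')$ there is
$0\ne t\in H^0(I\otimes(-P-P'))$, and $\omega t$ lifts to $X$. So $(*)$
applies to $C$. The ratios of the sections $\omega t$ on $C$ are functions
on $\bar C$. So are the ratios of the sections $t$, which come from
$H^0(K_F)$. Hence the same is true of the sections $\omega$.

The bundle $a_*\omega_T$ is the direct sum of an ample bundle and torsion
line bundles \cite{PPS}. So the sections $\omega$ span $H^0(K_C)$. The
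canonical map of $C$ therefore factors through $\bar C$. It has degree at
most $2$, contradicting $d\ge3$.
\end{proof}

\section{An example with $\chi(\omega_X)=0$}\label{example}

Let $t$ be a translation of order $4$ of an elliptic curve $E'$, and let
$L_0$ be a line bundle of degree $1$. For $i\in\mathbb Z/4$ put
$L_i=(t^i)^*L_0$, and put $\delta=\sum L_i$. Let $\xi$ be the tautological
class on $\mathbb P(\bigoplus L_i)$, with coordinates
$x_i\in H^0(\xi-L_i)$. Choose a non-zero section $c_0$ of $5L_0-\delta$,
which has degree $1$, and put $c_i=(t^i)^*c_0$. Each $c_i$ has one simple
zero, and these four zeros are distinct. Hence
$$Y=\Big\{\sum c_ix_i^5=0\Big\}\in|5\xi-\delta|$$
is a smooth threefold. Its canonical divisor $K_Y=\xi$ is ample, and
$K_Y^3=5\cdot4-4=16$.

Let a primitive fifth root of unity $\zeta$ act by
$x_i\mapsto\zeta^{2^i}x_i$, and lift $t$ by permuting the $x_i$ cyclically.
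These generate a group of order $20$ acting on $Y$. The only points with
non-trivial stabilizer are the four points where $Y$ meets the coordinate
sections, and they form one orbit. So the quotient is a minimal threefold
of volume $4/5$. It has a single singular point, of type $\frac15(1,2,3)$,
and its basket is $\{(2,5)\}$.

Let $X$ be a resolution. It is fibered over $E'/\langle t\rangle$, and the
general fiber $F$ is Godeaux's quotient of the Fermat quintic, a
$(1,0)$-surface. Hence $q(X)=1$, and $\chi(\omega_X)=0$ by \eqref{chi}.
Reid's formula gives $P_2(X)=1$ and $P_3(X)=3$. Thus $\varphi_{3,F}$ is
birational, while $\varphi_{3,X}$ is not even generically finite.

\end{document}
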